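# Optimal Periodic Maintenance of Three Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the periodic maintenance problem, one machine can be serviced per time slot, and the operating cost of each machine grows linearly with the time since its last service. The two-machine problem has a known exact solution. In 1999, Anily, Glass, and Hassin solved the three-machine problem for some cost vectors and gave a heuristic for the others.

We solve the three-machine problem for all cost vectors $a_1\ge a_2\ge a_3$, in time polynomial in the binary length of the input. The main case is $a_1\ge 6a_2$. There we show that machines 2 and 3 can be serviced optimally in the order of a Christoffel word, with gaps that differ from two fixed integers by *at most three slots in total* over the whole cycle. Consequently, an optimal cycle lies in a list of bounded size that is computed by Euclid's algorithm, although the cycle itself can be exponentially long.

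## I. Introduction

A basic difficulty in sharing one server among recurring tasks is that their preferred service times collide. The standard model is the *periodic maintenance problem*. At most one of $m$ machines is serviced in each slot. Machine $r$ costs $a_rs$ in a slot that comes $s$ slots after its latest service, with $s=0$ in a service slot. The goal is to minimize the long-run average cost. Up to an additive constant, this is also the mean waiting time for unit-length messages on a broadcast channel [1], [6], and the weighted age of information of $m$ sources on a reliable slotted channel.

We recall that an optimal cyclic schedule always exists [1], [2]. The case $m=2$ was solved in [2], and two-task versions with more general costs or service times were solved in [4] and [8]. For general $m$, there are a $9/8$-approximation [5] and an approximation scheme [6]. Exact solutions can be found by searching a graph of machine states [2], or by integer programming when the cycle length is prescribed [7]. Even for $m=3$, these formulations can have size exponential in the length of the input.

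The closest earlier work is that of Anily, Glass, and Hassin [3] on three machines. They determined optimal cycles for part of the range of cost vectors. They left the remaining cases unsolved and gave a heuristic for them that is within $3.33\%$ of the optimum. To our knowledge, no complete exact solution has appeared since.

Our contribution is such a solution. When $a_1\ge6a_2$, each of machines 2 and 3 has an ideal service period, and the difficulty is to keep two nearly periodic sequences apart at least cost. We show that three unit corrections per cycle suffice. If the cycle services these machines $p$ and $q$ times, with base gaps $\tau$ and $\sigma$, it follows that $|p\tau-q\sigma|\le3$. Euclid's algorithm then finds $p$ and $q$.

The main tool is a pairwise comparison of positions in a shortest optimal cycle. It is a version of the crossing argument of Aubry and Le Daeron [9]. Balanced sequences are also known to be optimal in routing problems [10], [11]. Here both sequences move and the constraint separating them is not convex, so we prove the required comparison directly.

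Section II states the main theorem and the algorithm, Section III proves the theorem, and Section IV concludes. The longer proofs are in the appendices.

## II. The Optimal Schedules

Let $a_1\ge a_2\ge a_3>0$. Idle slots can be given to machine 1, so a cyclic schedule is a cyclic word $w$ over $\{1,2,3\}$ containing all three letters. An *$r$-gap* is the distance between cyclically consecutive occurrences of $r$, and
$$
\operatorname{cost}(w)=\sum_{r=1}^3\ \sum_{r\text{-gaps }g}a_r\frac{g(g-1)}2 .
$$
The only result that we import is the following theorem of [2]: the least long-run average cost $\lambda$ over all infinite schedules equals $\operatorname{cost}(w)/|w|$ for some cyclic word $w$.

For $r=2,3$, put
$$
\phi_r(g)=a_1+a_r\frac{g(g-1)}2
$$
at integers $g\ge2$, and interpolate linearly. The function $\phi_r$ is convex, with slope $a_r\ell$ on $[\ell,\ell+1]$. If every 2 and every 3 in $w$ lies between two 1's, then $\operatorname{cost}(w)$ is the sum of $\phi_2$ over the 2-gaps and $\phi_3$ over the 3-gaps.

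The *ideal period* $\tau_r$ is the integer satisfying
$$
\frac{\tau_r(\tau_r-1)}2\le\frac{a_1}{a_r}<\frac{\tau_r(\tau_r+1)}2 . \tag{1}
$$
Thus $a_1\ge6a_2$ means that $\tau_2\ge4$.

**Definition 1 (Configurations).** A *periodic pair* with counts $p,q\ge1$ and period $T$ consists of real sequences $(x_j)_{j\in\mathbb Z}$ and $(y_k)_{k\in\mathbb Z}$ such that
$$
x_{j+p}=x_j+T,\qquad y_{k+q}=y_k+T,
$$
and all gaps $x_j-x_{j-1}$ and $y_k-y_{k-1}$ are at least 2. Its cost is
$$
C=\sum_{j=1}^p\phi_2(x_j-x_{j-1})+\sum_{k=1}^q\phi_3(y_k-y_{k-1}).
$$
It is a *configuration* if $|x_j-y_k|\ge2$ for all $j,k$. Its *deviation* from integers $(\tau,\sigma)$ is
$$
\Delta=\sum_{j=1}^p|x_j-x_{j-1}-\tau|+\sum_{k=1}^q|y_k-y_{k-1}-\sigma|.
$$

An integer configuration is a schedule of cost $C$: service machine 2 at the times $x_j$, machine 3 at the times $y_k$, and machine 1 otherwise. When $\gcd(p,q)=1$, the difference $x_j-y_k$ depends only on $qj-pk$, and we write
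$$
D_{qj-pk}=x_j-y_k .
$$

**Definition 2 (Designs).** A *design* consists of nonnegative integers $j_1,k_1,j_2,k_2$ and nonnegative reals $X_1,Y_1,X_2,Y_2$ with
$$
j_1k_2-j_2k_1=1,\qquad X_1+X_2=Y_1+Y_2=T.
$$
Put $\alpha_i=X_i/j_i$ and $\beta_i=Y_i/k_i$. If $j_i=0$, we require $X_i=0$ and omit $\alpha_i$; similarly for $k_i=0$.

The design describes sequences with counts $p=j_1+j_2$ and $q=k_1+k_2$, as follows:

- Starting from $x_0=0$, there are $j_1$ gaps $\alpha_1$ followed by $j_2$ gaps $\alpha_2$.
- Starting from $y_0=2$, there are $k_1$ gaps $\beta_1$ followed by $k_2$ gaps $\beta_2$.

The gaps with subscript $i$ form *arc $i$*. The design is *integral* if all $X_i,Y_i$ are integers. It is *admissible* if all $\alpha_i,\beta_i\ge2$, if $X_1-Y_1\ge4$, and if
$$
j_1\min_i\alpha_i\ge k_1\max_i\beta_i
\quad\text{or}\quad
k_2\min_i\beta_i\ge j_2\max_i\alpha_i . \tag{2}
$$

**Lemma 3.** *An admissible design is a configuration in which $x_j<y_k$ if and only if $qj\le pk$. If it is integral, then the times $\lfloor x_j\rfloor,\lfloor y_k\rfloor$ give a schedule with the same order, cost, and deviation.*

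**Proof.** We have $qj_1-pk_1=1$ and $qj_2-pk_2=-1$. Hence $D_0=-2$ and $D_1=X_1-Y_1-2\ge2$.

The difference $D_{m+1}-D_m$ is a sum of $j_1$ consecutive $x$-gaps minus a sum of $k_1$ consecutive $y$-gaps. It is also a sum of $k_2$ consecutive $y$-gaps minus a sum of $j_2$ consecutive $x$-gaps. By (2), it is nonnegative. This proves the first claim.

Rounding down preserves inequalities of the form $u-v\ge2$. In an integral design, it replaces the gaps in each arc by their floors and ceilings and preserves their sums. Both $C$ and $\Delta$ are therefore unchanged. ∎

The order in Lemma 3 is that of the Christoffel word with $p$ letters 2 and $q$ letters 3. We can now state the main result.

**Theorem 4.**

*(i) Suppose that $a_1\ge6a_2$. There are integers $\tau,\sigma$ and an admissible integral design whose schedule is optimal, such that*
$$
|\tau-\tau_2|\le6,\qquad |\sigma-\tau_3|\le6,\qquad q\le\tau,\qquad p\le\sigma,
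$$
*and the deviation from $(\tau,\sigma)$ is at most 3. In particular, Algorithm 5 returns an optimal schedule.*

*(ii) For all positive integers $a_1\ge a_2\ge a_3$, the value $\lambda$ and an optimal cycle can be computed with $O(\log 2a_1)$ arithmetic operations on integers of $O(\log 2a_1)$ bits. The cycle is described by a bounded number of integers.*

**Algorithm 5.** Given $a_1\ge6a_2$ and $a_2\ge a_3>0$.

*Step 1.* Compute $\tau_2$ and $\tau_3$ from (1).

*Step 2.* For each pair of integers $\tau,\sigma\ge2$ with $|\tau-\tau_2|\le6$ and $|\sigma-\tau_3|\le6$, use the extended Euclidean algorithm to list the coprime positive pairs $(p,q)$ satisfying
$$
q\le\tau,\qquad |p\tau-q\sigma|\le3 .
$$

*Step 3.* For each listed pair, solve $qj_1-pk_1=1$ with $1\le j_1\le p$ and $0\le k_1<q$. Put $j_2=p-j_1$ and $k_2=q-k_1$. List the admissible integral designs with
$$
\sum_{i=1}^2\bigl(|X_i-j_i\tau|+|Y_i-k_i\sigma|\bigr)\le3 .
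$$

*Step 4.* Return the schedule of a listed design that minimizes $C/T$.

Note that Step 2 produces at most seven pairs for each $(\tau,\sigma)$. Indeed, let $d=\gcd(\tau,\sigma)$. The equation $p\tau-q\sigma=e\ne0$ has no solution unless $d\mid e$, and then it has at most $d$ solutions with $1\le q\le\tau$. For $e=0$ there is just one coprime positive solution. Thus the final list has bounded size. It depends only on $\tau_2$ and $\tau_3$.

**Example 6.** Let $a_1=13^2\cdot131^2$, $a_2=2\cdot131^2$, and $a_3=2\cdot13^2$. Then $\tau_2=13$ and $\tau_3=131$. Consider the admissible design
$$
(j_1,k_1,X_1,Y_1)=(91,9,1183,1179),\qquad
(j_2,k_2,X_2,Y_2)=(10,1,130,134).
$$
Machine 2 is serviced every 13 slots. Machine 3 has nine gaps of 131 and one gap of 134, so all three corrections fall in one gap.

We check that this schedule is optimal. Measure costs relative to the rate $\phi_2(13)/13+\phi_3(131)/131$. A 2-gap $13+d$ then costs $17161d^2$, and a 3-gap $131+d$ costs $169d^2$. Our schedule has excess rate $1521/1313<1.16$.

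Theorem 4 gives an optimal cycle with $T\le19\cdot137+3=2606$. Since $17161/2606>6$, all its 2-gaps equal 13. Place the 2's at multiples of 13, so that the 3's have residues in $\{2,\dots,11\}$. Splitting the cycle at repeated residues, we may assume $q\le10$. Write the 3-gaps as $131+d_k$ and put $S=\sum_k d_k$. Then $13\mid q+S$.

If $q+S\le0$, then $\sum d_k^2\ge q$ and $T\le130q$, so the excess rate is at least $1.3$. Otherwise $S\ge3$, and some step $1+d_k$ jumps forward over the residues $-1,0,1$, so that $d_k\ge3$. The excess rate is then at least $169(S+6)/(1310+S)\ge1521/1313$.

## III. Proof of Theorem 4

Until Lemma 14, assume that $a_1\ge6a_2$. We first reduce the problem to configurations, then determine their order, and finally bound their deviation.

**Lemma 7.** *In an optimal cyclic word, every 2 and every 3 lies between two 1's.*

The proof is in Appendix A. For a periodic pair, define
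$$
F=C-\lambda T .
$$
By Lemma 7, some integer configuration has $F=0$. The next lemma shows that real service times give no advantage.

**Lemma 8.** *Every configuration has $F\ge0$. If $F=0$ and $T$ is an integer, then rounding all times down gives an integer configuration with $F=0$.*

**Proof.** Suppose first that $T$ is an integer. For $\theta\in[0,1)$, the times $\lfloor x_j+\theta\rfloor,\lfloor y_k+\theta\rfloor$ form an integer configuration, so its value $F_\theta$ is nonnegative. For uniform $\theta$, a gap $g$ becomes $\lfloor g\rfloor$ or $\lceil g\rceil$, with mean $g$. Hence the mean of $F_\theta$ is $F$.

Since $F_\theta$ is a right-continuous step function, $F=0$ implies $F_0=0$. For rational $T$, repeat the period. For real $T$, dilate slightly and use continuity. ∎

Call a configuration *minimal* if it has $F=0$ and the least value of $p+q$ among all configurations with $F=0$.

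List the points of a configuration in increasing order as $(t_i)_{i\in\mathbb Z}$, with labels $w_i\in\{2,3\}$, and put $n=p+q$. *Cut $A$* is the position between $t_A$ and $t_{A+1}$. Let $b_r(A)$ be the last point labeled $r$ before this cut, and let $f_r(A)$ be the first one after it. For two cuts $A,B$, let $I_r(A,B)$ be the closed interval with endpoints
$$
b_r(A)-b_r(B)\qquad\text{and}\qquad f_r(A)-f_r(B).
$$

**Lemma 9 (Comparison of cuts).** *In a minimal configuration, $I_2(A,B)$ and $I_3(A,B)$ are disjoint whenever $A\not\equiv B\pmod n$.*

The proof is in Appendix B. The lemma determines the order of the services.

**Corollary 10.** *In a minimal configuration, $\gcd(p,q)=1$. After shifting the indices,*
$$
D_{1-q}<\dots<D_0\le-2,\qquad 2\le D_1<\dots<D_p . \tag{3}
$$
*Moreover, $D_m<D_0$ for all $m<0$, and $D_m>D_1$ for all $m>1$.*

**Proof.** Put $o(A)=b_2(A)-b_3(A)$. This quantity is $n$-periodic, and it is positive exactly when $w_A=2$. By Lemma 9, its $n$ values are distinct, and $o(A)>o(B)$ exactly when $I_2(A,B)$ lies to the right of $I_3(A,B)$.

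If $w_{A+1}=w_{B+1}$, then $o(A+1)-o(B+1)$ is an endpoint of $I_2(A,B)$ minus an endpoint of $I_3(A,B)$. It therefore has the same sign as $o(A)-o(B)$.

If $w_{A+1}=3$ and $w_{B+1}=2$, then
$$
f_2(A)-f_2(B)>t_{A+1}-t_{B+1}>f_3(A)-f_3(B),
$$
so $o(A)>o(B)$.

Rank the cuts modulo $n$ by $o$. We have shown that the $p$ lowest cuts are followed by a 2, and that their successors are the $p$ highest cuts, in the same order. Likewise, the successors of the $q$ highest cuts are the $q$ lowest cuts, in the same order. Thus passing a 2 increases the rank by $q$, and passing a 3 decreases it by $p$.

It follows that a cut with $b_2=x_j$ and $b_3=y_k$ has rank $qj-pk$ plus a constant. All $n$ ranks occur, so $\gcd(p,q)=1$. Shift the indices so that this constant is $q$. Then $o=D_{qj-pk}$ gives (3). The last assertion follows from
$$
D_{m+p}\ge D_m+2,\qquad D_{m+q}\ge D_m+2. \tag{4}
$$
∎

Thus only two of the separation constraints can be tight. Fix the counts $(p,q)$ of a minimal configuration. Let $\mathcal P$ be the set of all periodic pairs with these counts, of any period, that satisfy
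$$
D_0\le-2,\qquad D_1\ge2 .
$$
The set $\mathcal P$ is convex, and $F$ is convex on it.

**Lemma 11.** *We have $F\ge0$ on $\mathcal P$. Every zero of $F$ in $\mathcal P$ is a minimal configuration and satisfies Corollary 10 without a shift of indices.*

**Proof.** Join a minimal configuration, indexed as in (3), to any point of $\mathcal P$ with $F\le0$. Then $F\le0$ on the whole segment. Let $E$ be the subset of the segment where $D_m\le-2$ for all $m\le0$ and $D_m\ge2$ for all $m\ge1$. It is nonempty and closed. By (4), only the conditions with $1-q\le m\le p$ are needed to define it.

Every point of $E$ is a configuration, and is therefore minimal by Lemma 8. Its signs already have the normalization in (3). Corollary 10 shows that all its conditions with $m\ne0,1$ are strict. The two remaining conditions hold throughout $\mathcal P$. Hence $E$ is also open in the segment, and so it is the whole segment. ∎

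Call the costs *generic* if $a_1,a_2,a_3$ are linearly independent over $\mathbb Q$. The next lemma is the central step.

**Lemma 12 (Three corrections).** *For generic costs, there are an admissible integral design with $F=0$ and integers $\tau,\sigma\ge2$ such that $\Delta\le3$, $q\le\tau$, and $p\le\sigma$.*

**Lemma 13.** *Every configuration with $F=0$ satisfies*
$$
\tau_2-3<T/p<\tau_2+4,\qquad \tau_3-3<T/q<\tau_3+4 .
$$

These lemmas are proved in Appendices C and D.

In the remaining range, machines 1 and 2 have bounded gaps and a standard finite-state argument applies. We include it in Appendix E so that Theorem 4 does not depend on the case analysis in [3].

**Lemma 14.** *Theorem 4(ii) holds when $a_1<6a_2$.*

**Proof of Theorem 4.** (i) For generic costs, take the design in Lemma 12. Its schedule is optimal by Lemma 3. From $\Delta\le3$ we get
$$
|T-p\tau|+|T-q\sigma|\le3 .
$$
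In particular, $|p\tau-q\sigma|\le3$. Together with Lemma 13, the same inequality gives $|\tau-\tau_2|\le6$ and $|\sigma-\tau_3|\le6$. Hence Algorithm 5 lists this design.

For arbitrary costs, increase $a_1$ slightly and decrease $a_3$ slightly to obtain generic costs. This preserves the hypotheses and, by (1), the values $\tau_2,\tau_3$. Let the perturbation tend to zero. The list is finite, so one design with the stated properties is optimal along a subsequence. Multiplying each $a_r$ by a factor in $[1-\eta,1+\eta]$ changes the cost of every schedule by a factor in the same interval. The design is therefore optimal in the limit.

(ii) If $a_1\ge6a_2$, then Algorithm 5 uses two binary searches, a bounded number of runs of the extended Euclidean algorithm, and a bounded number of further operations. All integers involved are polynomially bounded in $2a_1$. The other case is Lemma 14. ∎

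## IV. Conclusion

We have given an exact polynomial-time solution of the three-machine periodic maintenance problem, including the cases left unsolved in [3]. It applies equally to three unit-length broadcast messages and to three sources with linear age costs on a reliable slotted channel. When $a_1\ge6a_2$, an optimal cycle consists of two periodic sequences with at most three unit corrections.

The proof relies on the fact that two sequences have a single relative phase, which can be totally ordered. With four machines there are two relative phases, and we do not know whether a polynomial-time exact algorithm exists.

## Appendix A. Proof of Lemma 7

Repeat the optimal word so that every letter occurs at least three times. A modification that changes its length by $d$ must change its cost by at least $\lambda d$. Merging two $r$-gaps $g,g'$ increases the cost by $a_rgg'$, and the reverse operation decreases it by the same amount.

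We first bound $\lambda$. The word $1213$ gives
$$
\lambda\le\tfrac12a_1+\tfrac32(a_2+a_3)<a_1+a_2+a_3. \tag{5}
$$
Every letter other than 1 contributes at least $a_1$ to the cost of machine 1. For $r=2,3$ and every integer $g$, we have
$$
a_1+a_rg(g-1)/2\ge a_r\bigl(6+g(g-1)/2\bigr)\ge3a_rg .
$$
Hence
$$
\lambda\ge3a_2+3a_3. \tag{6}
$$

Next we make two local modifications. Replacing a letter $r\in\{2,3\}$ by 1 saves at least $a_1$ on machine 1. Therefore consecutive $r$-gaps satisfy
$$
gg'\ge a_1/a_r\ge6. \tag{7}
$$
If $11$ occurs in a 2-gap $g$ and a 3-gap $h$, then $g,h\ge3$. Deleting one of these 1's shows that $a_2(g-1)+a_3(h-1)\le\lambda$. Consequently,
$$
a_2g\le\lambda+a_2-2a_3,\qquad a_3h\le\lambda+a_3-2a_2. \tag{8}
$$
Thus the first bound holds for every 2-gap containing $11$, and the second for every 3-gap containing $11$.

Suppose now that two adjacent letters both differ from 1. Let $g$ and $h$ be the 2-gap and the 3-gap spanning the position between them. Inserting a 1 there saves at least $a_1$ on machine 1, so
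$$
a_2g+a_3h\ge\lambda+a_1. \tag{9}
$$

If the gap $g$ contains no $11$, then by (7) it contains at most two 3's. These divide it into at most three pieces of length at most 2, one of which has length 1. Hence $g\le5$. Similarly, $h\le5$ if the gap $h$ contains no $11$.

By (8), the left side of (9) is therefore at most one of
$$
2\lambda-a_2-a_3,\qquad \lambda+3a_2+a_3,\qquad \lambda+a_2+3a_3,\qquad 5a_2+5a_3 .
$$
Each is less than $\lambda+a_1$, by (5), (6), and $a_1\ge6a_2\ge6a_3$. This contradicts (9). ∎

## Appendix B. Proof of Lemma 9

Adding $n$ to $A$ translates both intervals by $T$, so we may assume that $B<A<B+n$. Suppose that $I_2\cap I_3\ne\varnothing$. Put
$$
V=[\,t_A-t_{B+1}+2,\ t_{A+1}-t_B-2\,].
$$
This interval contains $t_A-t_B$ and $t_{A+1}-t_{B+1}$.

We claim that $I_2\cap I_3$ meets $V$. If it lies entirely above $V$, then so does one of the two intervals, say $I_r$. For either label $s$,
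$$
\begin{aligned}
w_{A+1}=s&\ \Longrightarrow\ f_s(A)-f_s(B)\le t_{A+1}-t_{B+1},\\
w_B=s&\ \Longrightarrow\ b_s(A)-b_s(B)\le t_A-t_B .
\end{aligned}
$$
Hence $w_{A+1}$ and $w_B$ both equal the other label $r'$. Both endpoints of $I_{r'}$ are then at most $\max V$, which contradicts $I_r\cap I_{r'}\ne\varnothing$. Interchanging $A$ and $B$ negates all three intervals, so the same argument excludes an intersection entirely below $V$.

Choose $c\in I_2\cap I_3\cap V$. Repeat the points $t_{B+1},\dots,t_A$ with period $c$. Separately, repeat $t_{A+1},\dots,t_{B+n}$ with period $T-c$. Since $c\in V$, the distance at each new junction is at least 2.

Both pieces contain both labels. If the first piece lacked $r$, then $I_r=\{0\}$, while the other interval would be strictly positive. If the second lacked $r$, then $I_r=\{T\}$, while the other interval would lie strictly below $T$. We have therefore obtained two configurations, each with fewer than $n$ points per period.

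For each $r$, only the two $r$-gaps spanning the cuts have changed. Their new lengths are
$$
f_r(B)+c-b_r(A)\qquad\text{and}\qquad f_r(A)-c-b_r(B).
$$
At either endpoint of $I_r$, these are the two old lengths in some order. By convexity, their total cost for $c\in I_r$ is at most the old total cost.

The two new values of $F$ thus have sum at most zero. By Lemma 8 both are zero, contradicting minimality. ∎

## Appendix C. Proof of Lemma 12

The number $\lambda$ is a rational combination of $a_1,a_2,a_3$ with a positive coefficient of $a_1$. Genericity therefore gives
$$
\lambda\ne a_2g+a_3h\qquad(g,h\in\mathbb Z). \tag{10}
$$
Also, on $[\ell,\ell+1]$ we have $\phi_r(g)=a_1-a_r\ell(\ell+1)/2+a_r\ell g$, and the constant term is nonzero. Hence
$$
\phi_r(g)/g\ \text{ is strictly monotone on each }[\ell,\ell+1]. \tag{11}
$$

This appendix does not use $a_2\ge a_3$, so we may interchange the roles of machines 2 and 3. Doing so replaces $(j_1,k_1,j_2,k_2)$ by $(k_2,j_2,k_1,j_1)$, interchanges the two conditions in (2), and preserves the statement of the lemma.

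Take $j_i,k_i$ as in Step 3 of Algorithm 5. For a periodic pair, write $X_1=x_{j_1}-x_0$ and $Y_1=y_{k_1}-y_0$. Put
$$
s=X_1-Y_1=D_1-D_0 .
$$
The pair can be moved into $\mathcal P$ by translating $y$ exactly when $s\ge4$.

Among the zeros of $F$ in $\mathcal P$ with one fixed period, choose one that minimizes the sum of the squares of all gaps. Translate so that $x_0=0$ and $y_0=2$. Averaging the $x$-gaps or the $y$-gaps within an arc preserves $s$ and does not increase $F$. By Lemma 11 and our choice, the pair is therefore given by a design.

Transferring length from $X_2$ to $X_1$, or from $Y_1$ to $Y_2$, increases $s$. Small transfers in the opposite directions are allowed if $s>4$. Convexity and our choice give
$$
\alpha_1\ge\alpha_2,\qquad \beta_1\le\beta_2,\qquad\text{with equalities if }s>4, \tag{12}
$$
whenever the quantities are defined.

If $j_i,k_i\ge1$, we may add the same small amount to $X_i$ and $Y_i$, because the period in $\mathcal P$ is free. If also $\alpha_i,\beta_i>2$, we may subtract it. Lemma 11 and (10) give, respectively,
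$$
a_2\lfloor\alpha_i\rfloor+a_3\lfloor\beta_i\rfloor>\lambda, \tag{13}
$$
$$
a_2(\lceil\alpha_i\rceil-1)+a_3(\lceil\beta_i\rceil-1)<\lambda. \tag{14}
$$
In particular, at least one of $\alpha_i,\beta_i$ is an integer when $j_i,k_i\ge1$. If $p=q=1$, varying $T\ge4$ shows in the same way that $T$ is an integer.

We distinguish two cases.

*Case 1: All gaps of one machine equal the same integer, and all gaps of the other lie in one interval $[\ell,\ell+1]$, where $\ell\ge2$ is an integer.*

By symmetry, assume that $x_j=j\tau$. By Lemma 8, we may round $y$ down, so that its gaps belong to $\{\ell,\ell+1\}$. The pair is still a zero of $F$ in $\mathcal P$.

Since $D_{m+q}=D_m+\tau$, (3) shows that $D_m$ is strictly increasing on all of $\mathbb Z$. Its values are integers and $D_1-D_0\ge4$. Hence $q\le\tau-3$.

Suppose that each of the lengths $\ell,\ell+1$ occurs at least four times per period. We construct two configurations with the same sequence $x$ and with $y$-gaps in $\{\ell,\ell+1\}$. One will have a smaller mean gap and the other a larger mean gap. If the mean gap is $\beta$, the cost rate is
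$$
\phi_2(\tau)/\tau+\phi_3(\beta)/\beta .
$$
By (11), one of the two configurations will have $F<0$, a contradiction.

For the first construction, put
$$
y'_k=y_{k+k_1}-j_1\tau,\qquad z_k=\max\{y'_k,\ y_0+k\ell\}\quad(k\ge0).
$$
Then $x_j-y'_k=D_{qj-pk+1}$. Hence $y'_k<y_k$, $z_0=y_0=2$, and $y'_k\le z_k\le y_k$. The gaps of $z$ belong to $\{\ell,\ell+1\}$.

Unless $qj-pk=0$, the points $y'_k$ and $y_k$ lie on the same side of $x_j$, both at distance at least 2. The same is then true of $z_k$. In the remaining case, $(j,k)=(ip,iq)$. For $i\ge1$, the four long gaps give
$$
y_0+k\ell\le y_k-4=x_j-2 .
$$
Also $y'_k\le x_j-2$, so $z_k\le x_j-2$. Thus every $z_k$ is at distance at least 2 from every $x_j$.

For large $k$ we have $z_k=y'_k$. In particular, for large $i$,
$$
z_{iq+k_2}=2+(ip+j_2)\tau .
$$
This initial part of $z$ extends periodically to a configuration with counts $(ip+j_2,\ iq+k_2)$. Its mean gap is smaller because $j_2/k_2<p/q$.

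For the second construction, first translate $y$ so that $D_1=2$; Lemma 11 permits this. Put
$$
y''_k=y_{k-k_1}+j_1\tau,\qquad
z_k=\min\{y''_k,\ y_{k_1}+(k-k_1)(\ell+1)\}\quad(k\ge k_1).
$$
Now $y_k\le z_k\le y''_k$, and only pairs with $qj-pk=1$ need to be checked. At $k=k_1$ we have $z_k=x_j-2$. At every later such pair, the four short gaps give $z_k\ge x_j+2$. For large $i$,
$$
z_{iq+2k_1}=z_{k_1}+(ip+j_1)\tau .
$$
We obtain a configuration with counts $(ip+j_1,\ iq+k_1)$ and a larger mean gap. This gives the required contradiction.

Thus $\Delta\le3$ for some $\sigma\in\{\ell,\ell+1\}$. Moreover,
$$
p\tau\le q\sigma+3\le(\tau-3)\sigma+3<\tau\sigma,
$$
so $p\le\sigma$.

Finally, take the rounded pair with $y_0=2$ and average its $y$-gaps within each arc. We get an integral design with $F=0$ and $\Delta\le3$. Its sequence $D_m$ is again strictly increasing. Thus every sum of $k_1$ consecutive $y$-gaps is less than $j_1\tau$, and every sum of $k_2$ consecutive $y$-gaps exceeds $j_2\tau$. The first fact gives (2) if $k_1\le k_2$, and the second gives (2) if $k_2\le k_1$. The design is admissible.

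*Case 2: Case 1 does not hold.*

Then $(p,q)\ne(1,1)$. The identity $j_1k_2-j_2k_1=1$ now implies that $(j_1,k_1)$ and $(j_2,k_2)$ are comparable coordinatewise. By symmetry, assume that $j_1\le j_2$ and $k_1\le k_2$.

Since $j_2,k_2\ge1$, one of $\alpha_2,\beta_2$ is an integer. By (12), $s>4$ would put us in Case 1. Hence
$$
X_1-Y_1=Y_2-X_2=4 .
$$
In each arc at least one of $X_i,Y_i$ is an integer, so the design is integral.

For $Z=(\alpha,\beta)$, define
$$
J(Z)=j_1\alpha-k_1\beta,\qquad K(Z)=k_2\beta-j_2\alpha .
$$
At $Z_2=(\alpha_2,\beta_2)$, we have
$$
K(Z_2)=4,\qquad J(Z_2)=D_2-D_1>0. \tag{15}
$$
Together with (12), this shows that the design is admissible.

The point $Z_2$ lies on the horizontal or vertical segment joining
$$
Z^-=(\lceil\alpha_2\rceil,\lfloor\beta_2\rfloor)
\qquad\text{and}\qquad
Z^+=(\lfloor\alpha_2\rfloor,\lceil\beta_2\rceil).
$$
The segment is a single point if $Z_2$ is an integer point. From $Z^-$ to $Z^+$, the function $J$ is nonincreasing and $K$ is nondecreasing. We claim that
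$$
\alpha_1\ge\lceil\alpha_2\rceil,\qquad
\beta_1\le\lfloor\beta_2\rfloor\quad\text{if }k_1\ge1. \tag{16}
$$

Suppose that the second inequality fails. By (12), $\beta_1$ and $\beta_2$ lie in the same open unit interval. Then $\alpha_2$ is an integer, and $\alpha_1>\alpha_2$ because Case 1 is excluded. Now (14) for arc 1 contradicts (13) for arc 2.

Suppose that the first inequality fails. Then $\alpha_1$ and $\alpha_2$ lie in the same open unit interval, and $\beta_2$ is an integer. We have $k_1\ge1$, since otherwise $\alpha_1=4$. Excluding Case 1 gives $\beta_1<\beta_2$. Now (13) for arc 1 contradicts (14) for arc 2. This proves (16).

Write $J^\pm=J(Z^\pm)$ and $K^\pm=K(Z^\pm)$; these are integers. By (16), arc 1 contributes $4-J^\pm\ge0$ to the deviation from $Z^\pm$. Arc 2 contributes $|K^\pm-4|$. The two deviations are therefore
$$
\Delta^-=8-J^--K^-,\qquad \Delta^+=K^+-J^+. \tag{17}
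$$

Suppose that both are at least 4. By (15) and (17), there are points $Z'$ between $Z^-$ and $Z_2$, and $Z''$ between $Z_2$ and $Z^+$, such that
$$
K(Z')+J(Z')=4,\qquad K(Z'')-J(Z'')=4. \tag{18}
$$
Keep arc 1, and replace arc 2 in each of the following two ways:

- use counts $(j_2-j_1,\ k_2-k_1)$ and gap lengths $Z'$;
- use counts $(j_2+j_1,\ k_2+k_1)$ and gap lengths $Z''$.

The determinant is still 1. By (18), the new arcs satisfy $Y_2-X_2=4$, so both replacements give designs. Furthermore,
$$
J(Z')\ge J(Z_2)>0,\qquad J(Z'')=K(Z'')-4\ge0 .
$$
Together with (16), these inequalities give the first condition in (2). Both designs are therefore configurations.

Consider an arc with counts $(j,k)$, gap lengths on our segment, and $Y-X=4$. One gap length is fixed along the segment, so $X$ and $Y$ are affine functions of $(j,k)$. The functions $\phi_2,\phi_3$ are affine along the segment. Hence the contribution
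$$
j\phi_2(\alpha)+k\phi_3(\beta)-\lambda X
$$
of the arc to $F$ is affine in $(j,k)$.

The two new values of $F$ consequently have sum $2F=0$. Both are zero by Lemma 8. But the first new configuration has total counts $(j_2,k_2)$, which contradicts minimality.

Thus $\Delta^-\le3$ or $\Delta^+\le3$. Let $(\tau,\sigma)$ be a corresponding endpoint. At this endpoint, both $J$ and $K$ are at least 1. In the first case this follows from $0<J^-\le4$ and $J^-+K^-\ge5$. In the second it follows from $K^+\ge4$ and $J^+\ge K^+-3$. The determinant identity now gives
$$
\tau=k_2J+k_1K\ge q,\qquad \sigma=j_2J+j_1K\ge p .
$$
This completes the proof. ∎

## Appendix D. Proof of Lemma 13

Put $\lambda_r=\phi_r(\tau_r)/\tau_r$ and $e_r(g)=\phi_r(g)-\lambda_rg$. For integers $d$ with $\tau_r+d\ge2$,
$$
e_r(\tau_r+d)=a_r\left(\frac{d(d-1)}2+d\theta_r\right),
\qquad
\theta_r=\frac{\tau_r+1}2-\frac{a_1}{a_r\tau_r}. \tag{19}
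$$
By (1), $0<\theta_r\le1$. Thus $e_r$ is convex and nonnegative, and it vanishes at $\tau_r$. It follows that $e_r(g)/g$ is nonincreasing for $g\le\tau_r$ and nondecreasing for $g\ge\tau_r$.

Service machine 2 at the multiples of $\tau_2\ge4$. Any four consecutive slots include one at distance at least 2 from these multiples. We can therefore choose each successive 3-gap to be the least available value in $\{\tau_3-1,\dots,\tau_3+2\}$. The resulting schedule is eventually periodic.

By (19), all four of these values satisfy $e_3(h)/h\le3a_3/(\tau_3+2)$. Hence
$$
\lambda-\lambda_2-\lambda_3\le\frac{3a_3}{\tau_3+2}\le\frac{3a_2}{\tau_2+2}.
$$

For a configuration with $F=0$, Jensen's inequality gives
$$
\frac{e_2(T/p)}{T/p}+\frac{e_3(T/q)}{T/q}\le\lambda-\lambda_2-\lambda_3 .
$$
On the other hand, (19) gives $e_r(\tau_r+4)\ge6a_r$. It also gives $e_r(\tau_r-3)\ge3a_r$ whenever $\tau_r-3\ge2$. At both of these points, $e_r(g)/g>3a_r/(\tau_r+2)$. Monotonicity proves the lemma. ∎

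## Appendix E. Proof of Lemma 14

Consider an $r$-gap of length $g\ge6$ in an optimal word. Among the five slots at offsets $\lfloor g/2\rfloor-2,\dots,\lfloor g/2\rfloor+2$, some other letter occurs at least three times. Replace the middle one of three consecutive occurrences by $r$.

This merges two gaps whose product is at most 4. It splits $g$ into two parts, each at least $(g-3)/2$. Optimality therefore implies
$$
g\le3+4\sqrt{a_1/a_r}.
$$
Thus all 1-gaps are at most 7, all 2-gaps are at most 12, and all 3-gaps are at most $H=7a_1$.

Call the pair of times since the latest services of machines 1 and 2 the *state*. Only $N=84$ states are needed. Let $G$ be the fixed digraph on these states whose arcs correspond to the letters 1 and 2. Give each arc the operating cost of these two machines in that slot.

Split a cycle into *blocks*, each ending with its only 3. In a shortest optimal cycle, the blocks end in distinct states, since otherwise the cycle splits into two shorter optimal cycles. Its length is therefore at most $NH$.

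A block of given length and given end states can be replaced by a cheapest such block. We claim that one can be chosen in the form
$$
uz^iv3,\qquad |uv|\le2N^2,\qquad |z|\le N, \tag{20}
$$
where $z$ is empty or traces a simple cycle in $G$.

To see this, mark the first visit to each vertex in the corresponding walk. Erase simple cycles between successive marks and after the last mark. This leaves a walk of length at most $N^2$ through the same vertices.

If any cycles were erased, let $z$ be one of least mean cost. Among any $|z|$ other erased cycles, some nonempty subfamily has total length divisible by $|z|$. Replace that subfamily by copies of $z$, which does not increase the cost. Repeat until fewer than $|z|$ other cycles remain, and reinsert all cycles. This proves (20).

There are only a bounded number of families (20). Given a trial value $\lambda'$, assign to each ordered pair of states the least value of
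$$
\text{cost}-\lambda'\cdot\text{length}
$$
over the blocks (20) joining them that have length at most $H$. In each family, this is the minimum of a convex quadratic over an integer interval. It takes a bounded number of operations to compute.

The resulting digraph has a negative cycle exactly when $\lambda'>\lambda$. The word $123$ shows that $\lambda\le3a_1$. Bisection therefore finds, in $O(\log2a_1)$ tests, a value satisfying
$$
\lambda<\lambda'<\lambda+(NH)^{-2}.
$$

A simple negative cycle at this value is a schedule of length at most $NH$ whose cost rate lies in $[\lambda,\lambda')$. Both this rate and $\lambda$ are fractions with denominator at most $NH$, so they are equal. The schedule is described by at most $N$ blocks of the form (20). ∎
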